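\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\bs}{\boldsymbol}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\head}[1]{\par\bigskip{\bf #1}}
\newcommand{\result}[2]{\par\medskip{\bf Theorem #1.} {\it #2}\par\medskip}

\begin{document}

\title{A class of solutions with $q(q-1)$ invariant relations\\
for the Kowalevski top in $q$ constant fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multidimensional Kowalevski top of Reyman and Semenov-Tian-Shansky in $\R^{q+1}$ moves in $q$ constant fields and has $q(q+1)/2$ degrees of freedom. For $q=2$, M.P.\,Kharlamov (2002) found a four-dimensional invariant manifold generalizing the 2nd and 3rd Appelrot classes. We extend this solution to every $q$. Each partition of the fields into groups gives explicit invariant relations and a rational superposition formula, which builds motions of the top from motions of smaller tops. The finest partition gives $q(q-1)$ relations and a manifold of dimension $2q$. On it we find the exact range of the integrals and the solution in elliptic functions. On each integral level the flow is conjugate to that of $q$ uncoupled pendulums.
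\end{abstract}

{\bf Introduction.} Integrability of a mechanical system does not by itself make its motions accessible. A general trajectory may have as many frequencies as there are degrees of freedom, and for a rigid body this number grows as the square of the dimension of space. A detailed description is usually possible only on invariant manifolds where the number of frequencies drops. One then wants three things: the invariant relations defining the manifold, the values of the integrals for which real motions exist, and the phase variables as functions of time.

For the three-dimensional Kowalevski top in two constant fields, such a manifold was found by M.P.\,Kharlamov \cite{Kh02}, and the motions on it were integrated in \cite{KS}. His two relations come from a calculation in complex variables attached to the equatorial plane of the body. The later extensions of this solution add new forces, but keep the dimension three and the two fields.

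In this paper we remove the restriction on the dimension and on the number of fields. We construct a rational transformation of the Kowalevski top in $q$ fields to a second-order equation for a symmetric $q\times q$ matrix (Theorem~1). The block-diagonal solutions of this equation give an invariant manifold and a superposition formula for each partition of the fields (Theorem~2). For the diagonal solutions the number of frequencies is $q$, and we obtain all three things listed above (Theorem~3). The relations of \cite{Kh02} turn out to be the case $q=2$.

\head{1.\,Main equations.} Let a rigid body in $\R^{q+1}$ have a fixed point and the mass tensor $\diag(\frac12,\dots,\frac12,\frac32)$ in the moving frame ${\bf e}_1,\dots,{\bf e}_{q+1}$. Let the force function be $\sum_{j=1}^q({\bf e}_j,{\bs\alpha}_j)$, where the vectors ${\bs\alpha}_j$ are linearly independent and fixed in space. This is the Kowalevski top of \cite{RS,BRS}. Write the matrix with columns ${\bs\alpha}_j$, the angular velocity and the angular momentum as
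$$
A=\begin{pmatrix}X\\ Z\end{pmatrix},\qquad
\omega=\begin{pmatrix}\Omega&-W^T\\ W&0\end{pmatrix},\qquad
M=\begin{pmatrix}\Omega&-2W^T\\ 2W&0\end{pmatrix}.
$$
Here $X$ and $\Omega=-\Omega^T$ are $q\times q$ matrices, and $Z,W$ are rows. Let $E$ be the matrix with columns ${\bf e}_1,\dots,{\bf e}_q$. The Euler--Poisson equations $\dot M=[\omega,M]+EA^T-AE^T$, $\dot A=\omega A$ become
\begin{equation}\label{main}
\dot\Omega=X^T-X,\qquad 2\dot W=-W\Omega-Z,\qquad
\dot X=\Omega X-W^TZ,\qquad \dot Z=WX.
\end{equation}
They keep their form under the change $(\Omega,X,W,Z)\mapsto(O^T\Omega O,O^TXO,WO,ZO)$ with constant $O\in SO(q)$. So we lose nothing by taking the geometrical integrals in the form
\begin{equation}\label{geom}
X^TX+Z^TZ=D=\diag(a_1^2,\dots,a_q^2),\qquad a_j>0.
\end{equation}
The phase space is $T^*SO(q+1)$, of dimension $q(q+1)$. The energy and the canonical one-form are
$$
H=WW^T-\tfrac14\tr\Omega^2-\tr X,\qquad \vartheta=\tfrac12\tr(M^T\varpi),
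$$
where the skew matrix $\varpi$ is defined by $dA=\varpi A$. The levels of $H$ are compact, so all motions are defined and analytic for all real $t$.

For $q=1$, the substitution $X=a\cos\theta$, $Z=a\sin\theta$, $W=\dot\theta$ gives the pendulum
\begin{equation}\label{pend}
2\ddot\theta+a\sin\theta=0,\qquad h=\dot\theta^2-a\cos\theta .
\end{equation}
For $q=2$ we get the usual top in two fields ${\bs\alpha},{\bs\beta}$, with $\Omega_{12}=\omega_3$ and $W=(\omega_2,-\omega_1)$. In this case put
\begin{equation}\label{cvar}
\begin{array}{ll}
x=(\alpha_1-\beta_2)+i(\alpha_2+\beta_1),\quad & z=\alpha_3+i\beta_3,\\
y=(\alpha_1+\beta_2)+i(\alpha_2-\beta_1), & w=\omega_1+i\omega_2 .
\end{array}
\end{equation}
O.I.\,Bogoyavlensky \cite{Bog} found the integral $K=|w^2+x|^2$ and the integrable subsystem $K=0$. Kharlamov \cite{Kh02} showed that for $a_1\ne a_2$, in the domain $x\neq0$, the relations
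\begin{equation}\label{Kh}
|x|^2\omega_3=2\re(\bar xzw),\qquad \im\bigl[\bar x^2(w^2+x)\bigr]=0
\end{equation}
are invariant. Kharlamov and A.Y.\,Savushkin \cite{KS} separated the variables on this manifold, solved the equations in elliptic functions and described the integral manifolds. The list of critical subsystems for $q=2$ was completed in \cite{Kh05}. Their analogues were found for a gyrostat in \cite{Kh09}, and for a gyrostat with additional gyroscopic forces in \cite{Kh14,Ry}. For $q\ge3$ a Lax representation is known \cite{RS,BRS}, but we know of no earlier analogue of (\ref{Kh}).

\head{2.\,Passage to a matrix equation.} We write the Lax pair of \cite{RS} in terms of a parameter $s$ proportional to the square of the original one:
$$
L=\begin{pmatrix}\Omega&-2W^T&-sI-2X\\ 2W&0&-2Z\\ sI+2X^T&2Z^T&s\Omega\end{pmatrix},\qquad
B=\begin{pmatrix}\Omega&-W^T&-\frac s2I\\ W&0&0\\ -\frac12I&0&0\end{pmatrix}.
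$$
The matrix $L$ is skew, of order $2q+1$, and
$$
LB=\begin{pmatrix}
\Omega^2-2W^TW+\frac s2I+X&-\Omega W^T&-\frac s2\Omega\\
2W\Omega+Z&-2WW^T&-sW\\
\frac s2\Omega+2X^T\Omega+2Z^TW&-(sI+2X^T)W^T&-\frac{s^2}2I-sX^T
\end{pmatrix}.
$$
Hence (\ref{main}) gives $\dot L=(LB)^T-LB=-B^TL-LB$.

Following the treatment of odd orthogonal Lax matrices by N.\,Hitchin \cite{Hit}, consider the vector $k$ whose components are the Pfaffians of the principal $2q\times2q$ submatrices of $L$, taken with alternating signs. It satisfies $Lk=0$ and is replaced by $(\det G)G^{-1}k$ when $L$ is replaced by $G^TLG$. Along a motion $L(t)=G^TL(0)G$, where $\dot G=-GB$, $G(0)=I$, and $\det G=1$ because $\tr B=0$. Therefore $\dot k=Bk$. Split $k$ into $\xi\in\R^q$, $\zeta\in\R$, $\eta\in\R^q$. Then
\begin{gather}
\Omega\xi-2\zeta W^T-(sI+2X)\eta=0,\qquad W\xi=Z\eta,\label{k1}\\
(sI+2X^T)\xi+2\zeta Z^T+s\Omega\eta=0,\label{k2}\\
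\dot\xi=\Omega\xi-\zeta W^T-\tfrac s2\eta,\qquad \dot\zeta=W\xi,\qquad \dot\eta=-\tfrac12\xi .\label{kdot}
\end{gather}

The vector $k$ has degree at most $q$ in $s$. Its coefficient of $s^q$ is the Pfaffian vector of $\partial L/\partial s$, which equals $\pm(0,1,0)$. Fix the common sign so that $\zeta=-s^q+\dots$. Then $\xi$ and $\eta$ have degree less than $q$, and the terms with $s^q$ in (\ref{k1}) give
$$
\eta(s)=\eta_0+\eta_1s+\dots+\eta_{q-1}s^{q-1},\qquad \eta_{q-1}=2W^T.
$$
By (\ref{kdot}), the coefficients of the monic polynomial
\begin{equation}\label{Pi}
\Pi(s)=\xi^T\xi+\zeta^2-s\,\eta^T\eta
\end{equation}
of degree $2q$ are first integrals.

Let $Y$ be the matrix with columns $\eta_0,\dots,\eta_{q-1}$. Both $Y$ and its derivative $\dot Y$ in virtue of (\ref{main}) are polynomial in the phase variables. On the open set
$$
\cO=\{\det Y\,\det\dot Y\ne0\}
$$
introduce
\begin{equation}\label{SPR}
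S=-2\dot YY^{-1},\qquad P=S^TS,\qquad R=S+2S^{-1}X .
\end{equation}
It will follow from Section 5 that $\cO$ is not empty, so it is dense. By (\ref{kdot}), $S$ is the only matrix with $S\eta(s)\equiv\xi(s)$. We claim that
\begin{equation}\label{S}
S^T-S=\Omega,\qquad WS=Z,\qquad 2(S^TX-X^TS)=S^T\Omega S .
\end{equation}

To see this, take for a moment any phase point and any matrix $S$ with $WS=Z$. Multiply the first equation of (\ref{k1}) by $S^T$ and add (\ref{k2}). The result is
\begin{equation}\label{id}
(sI+2X^T+S^T\Omega)(S\eta-\xi)=(s\Theta+\Phi)\eta ,
\end{equation}
where the matrices $\Theta=\Omega+S-S^T$ and $\Phi=S^T\Omega S-2(S^TX-X^TS)$ are skew. For the matrix $S$ of (\ref{SPR}) we have $(WS-Z)\eta\equiv0$ by (\ref{k1}). The vectors $\eta(s)$ span $\R^q$, so $WS=Z$, and (\ref{id}) gives $(s\Theta+\Phi)\eta(s)\equiv0$. By skew symmetry,
$$
\eta(s')^T(s\Theta+\Phi)\eta(s)=0=\eta(s')^T(s'\Theta+\Phi)\eta(s)
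$$
for all $s,s'$. Hence $\Theta=\Phi=0$, which proves (\ref{S}). The first factor in (\ref{id}) is invertible for large $s$, so we also get a converse: {\it at any phase point, every solution $S$ of $(\ref{S})$ satisfies $S\eta\equiv\xi$.} In particular, (\ref{S}) has only one solution at a point of $\cO$.

Differentiate $S\eta=\xi$. By (\ref{kdot}) and (\ref{k1}), $\dot\xi=\frac12\Omega\xi+X\eta$, so $\dot S\eta=X\eta+\frac12(\Omega+S)S\eta$. Thus
\begin{equation}\label{Sdot}
\dot S=X+\tfrac12P .
\end{equation}
Given the first equation of (\ref{S}), the third says exactly that $PR=PS+2S^TX$ is symmetric. Hence (\ref{Sdot}) gives $\dot P=\frac12(PR+R^TP)=PR$. From (\ref{Sdot}) and $S^T=S+\Omega$ we also get
$$
\dot R=\tfrac12P-2(S^{-1}X)^2-S^{-1}\Omega X+2S^{-1}\dot X .
$$
Multiplying the third equation of (\ref{S}) by $P^{-1}$ on the left and by $S^{-1}X$ on the right, we find $2(S^{-1}X)^2=2P^{-1}X^TX+S^{-1}\Omega X$. Therefore
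\begin{equation}\label{Rdot}
\dot R=\tfrac12P-2P^{-1}X^TX+2S^{-1}(\dot X-\Omega X).
\end{equation}
The last term equals $-2P^{-1}Z^TZ$. Using (\ref{geom}), we come to the closed system
\begin{equation}\label{Toda}
\dot P=PR,\qquad \dot R=\tfrac12P-2P^{-1}D ,
\end{equation}
that is, $\ddot P=\dot PP^{-1}\dot P+\frac12P^2-2D$. Its phase space consists of the pairs $(P,R)$ with $P$ symmetric positive definite and $PR$ symmetric. It also has dimension $q(q+1)$.

Let us express $\vartheta$ and $H$ in the new variables. By (\ref{S}), $M=2(AS^{-1}E^T-ES^{-T}A^T)$, where $S^{-T}=(S^T)^{-1}$. So $\vartheta=-2\tr(S^{-1}dX)$. Since $2X=SR-S^2$ and $RP^{-1}$ is symmetric,
\begin{equation}\label{form}
\vartheta=-\tfrac12\tr(RP^{-1}dP)+d\tr(2S-R).
\end{equation}
The matrix $\tilde R=SRS^{-1}=S^{-T}(PR)S^{-1}$ is symmetric, and
$$
2X=(\tilde R-S)S,\qquad W^TW=S^{-T}DS^{-1}-\tfrac14(\tilde R-S^T)(\tilde R-S).
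$$
Together with $\Omega=S^T-S$ this gives
\begin{equation}\label{Kmat}
W^TW-\tfrac12(X+X^T)-\tfrac14\Omega^2=S\bigl[P^{-1}D+\tfrac14(P-R^2)\bigr]S^{-1}.
\end{equation}
The trace of this matrix is $H$.

\head{3.\,The inverse transformation.} We now recover the motion from $P$ and $R$. For $\psi=(u,v)\in\R^q\times\R^q$ put $p=u-Rv$, and add to (\ref{Toda}) the linear system
\begin{equation}\label{lin}
2\dot u=Pv,\qquad 2\dot v=p .
\end{equation}
Introduce a nondegenerate symmetric form $g$ and an operator $T$ by
$$
g(\psi,\psi')=v^TPv'-u^Tu',\qquad T\psi=(Pp,\;Rp+4P^{-1}Dv).
$$
Since $R^TP=PR$,
\begin{equation}\label{gT}
g(T\psi,\psi')=4v^TDv'-p^TPp',
\end{equation}
so $T$ is symmetric with respect to $g$. Eqs.~(\ref{Toda}), (\ref{lin}) give $2\dot p=4P^{-1}Dv-Rp$, whence
\begin{align*}
\tfrac{d}{dt}\,g(\psi,\psi)&=v^TPRv+v^TPp-u^TPv=0,\\
\tfrac{d}{dt}\,g(T\psi,\psi)&=4v^TDp-p^TPRp-p^T(4Dv-PRp)=0 .
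\end{align*}
Both forms are conserved, and so $T$ takes solutions of (\ref{lin}) to solutions.

Define a polynomial $F$ of degree less than $2q$ by
\begin{equation}\label{F}
g\bigl(\psi,(s-T)^{-1}\psi\bigr)=\frac{F(s)}{\det(s-T)} .
\end{equation}
Both $F$ and $\det(s-T)$ are constant along solutions. Let $\cM$ be the set of triples $(P,R,\psi)$ with $F=1$. Expanding (\ref{F}) at $s=\infty$, we write its equations as
\begin{equation}\label{mom}
g(\psi,T^r\psi)=0\quad(0\le r\le 2q-2),\qquad g(\psi,T^{2q-1}\psi)=1 .
\end{equation}
On $\cM$ the Gram matrix of $\psi,T\psi,\dots,T^{2q-1}\psi$ has units on the antidiagonal and zeros above it. So these vectors form a basis, and the differentials of Eqs.~(\ref{mom}) with respect to $\psi$ are independent. Thus $\cM$ is a manifold on which $(P,R)$ are local coordinates everywhere.

Take a point of $\cO$ and let $\Lambda=\{u=Sv\}$. This space has dimension $q$ and $g$ vanishes on it, so it coincides with its $g$-orthogonal complement. For any $\psi$ put $[\psi]=\eta(s)^Tu$. This is a polynomial of degree less than $q$, and its coefficient of $s^{q-1}$ is $\gamma(\psi)=2Wu$. On $\Lambda$ we have $Sp=-2Xv$ and $\gamma(\psi)=2Zv$. Also, (\ref{k2}) now reads $-2X^T\xi=sS^T\eta+2\zeta Z^T$. Using (\ref{gT}), (\ref{geom}) and $[T\psi]=\xi^TSp$, we get for $\psi,\psi'\in\Lambda$
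\begin{equation}\label{two}
g(T\psi,\psi')=\gamma(\psi)\gamma(\psi'),\qquad [T\psi]=s[\psi]+\zeta\,\gamma(\psi).
\end{equation}
In particular, if $\psi\in\Lambda$ and $\gamma(\psi)=0$, then $T\psi\in\Lambda$ and $[T\psi]=s[\psi]$.

There is exactly one $\psi\in\Lambda$ with $[\psi]=1$, namely
\begin{equation}\label{psi}
u=Y^{-T}{\bf e}_1,\qquad v=S^{-1}u ,
\end{equation}
where from now on ${\bf e}_1,\dots,{\bf e}_q$ are regarded as vectors of $\R^q$. By induction, $T^r\psi\in\Lambda$ and $[T^r\psi]=s^r$ for $r<q$. Together with (\ref{two}) this gives (\ref{mom}). Moreover, $2\dot Y=-SY$ implies $2\dot u=S^Tu=Pv$, and then (\ref{Sdot}) implies $2\dot v=-2S^{-1}Xv=p$. So (\ref{SPR}), (\ref{psi}) map $\cO$ into $\cM$ and take motions to solutions of (\ref{Toda}), (\ref{lin}).

Conversely, take $(P,R,\psi)\in\cM$. Let $U$ and $V$ be the $q\times q$ matrices whose columns are the $u$-parts and the $v$-parts of $\psi,T\psi,\dots,T^{q-1}\psi$. By (\ref{mom}), $U^TU=V^TPV$. So $U$ and $V$ have the same kernel, and it is zero because the vectors $T^r\psi$ are independent. Put
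\begin{equation}\label{inv}
S=UV^{-1},\quad \Omega=S^T-S,\quad X=\tfrac12S(R-S),\quad
W=\tfrac12{\bf e}_q^TU^{-1},\quad Z=WS .
\end{equation}
Then $S^TS=P$, and (\ref{S}) holds because $PR$ is symmetric. By (\ref{gT}) and (\ref{mom}),
$$
4V^T(D-X^TX)V={\bf e}_q{\bf e}_q^T=4V^TZ^TZV,
$$
so (\ref{geom}) holds and we have obtained a phase point. At this point $S\eta\equiv\xi$ by Section~2, and hence (\ref{two}) is valid. By the choice of $W$, $\gamma(T^r\psi)$ is $0$ for $r<q-1$ and $1$ for $r=q-1$. So $s^{q-1}[\psi]=[T^{q-1}\psi]$ is monic of degree $q-1$. It follows that $[\psi]=1$ and $Y^TU=I$. Thus the point lies in $\cO$ and its image is $(P,R,\psi)$. It is also clear that (\ref{inv}) restores each point of $\cO$ from its image.

It remains to identify $\Delta=\det(s-T)$. Fix a real $s$ with $\Delta\ne0$, and put $\varphi=\Delta\,(s-T)^{-1}\psi$ and $g_s(\cdot,\cdot)=g((s-T)\cdot,\cdot)$. From $F=1$ and (\ref{mom}) we get $g(\varphi,T^r\psi)=s^r=[T^r\psi]$ for $r<q$. So $\varphi=\varphi'-\varphi''$ with $\varphi''=(\eta,0)$ and $\varphi'\in\Lambda$. For $\psi'\in\Lambda$, Eqs.~(\ref{gT}) and (\ref{two}) give
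$$
g_s(\varphi',\psi')=-\gamma(\varphi')\gamma(\psi'),\qquad
g_s(\varphi'',\psi')=\zeta\gamma(\psi'),\qquad
g_s(\varphi'',\varphi'')=\xi^T\xi-s\,\eta^T\eta .
$$
Since $g_s(\varphi,\psi')=\Delta\, g(\psi,\psi')=0$, we have $\gamma(\varphi')=-\zeta$. Hence
$$
\Delta=g_s(\varphi,\varphi)=-\zeta^2+2\zeta^2+\xi^T\xi-s\,\eta^T\eta=\Pi(s).
$$
Taking (\ref{form}) into account, we have proved the following.

\result{1}{Formulas $(\ref{SPR})$, $(\ref{psi})$ define a rational diffeomorphism of $\cO$ onto $\cM$ with the inverse $(\ref{inv})$. It takes Eqs.~$(\ref{main})$ to Eqs.~$(\ref{Toda})$, $(\ref{lin})$, and $\det(s-T)=\Pi(s)$. The symmetric matrices $P$ and $-\frac12RP^{-1}$ are canonically conjugate coordinates near each point of $\cO$.}

\head{4.\,New invariant relations and superposition of motions.} Let $\pi$ be a partition of the fields into groups of sizes $q_1,\dots,q_l$. With $P$ given by (\ref{SPR}) and $\dot P=PR$, consider the relations
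\begin{equation}\label{rel}
P_{ij}=0,\qquad \dot P_{ij}=0\qquad(i<j\mbox{ in different groups}).
\end{equation}
They are rational in the phase variables and say that $P$ and $R$ are block-diagonal. By Theorem~1 they are independent everywhere on $\cO$ and define there a symplectic submanifold $N_\pi^\circ$ of dimension $\sum q_\mu(q_\mu+1)$. It is not empty, since it contains the manifold $N\cap\cO$ of the next section.

As $D$ is diagonal, Eqs.~(\ref{Toda}) preserve the block-diagonal form. So a motion starting in $N_\pi^\circ$ satisfies (\ref{rel}) on some time interval. By analyticity it lies outside $\cO$ only at isolated instants and satisfies (\ref{rel}) at all other instants. Let $N_\pi$ be the union of these trajectories. Then $N_\pi\cap\cO=N_\pi^\circ$. Any point of $N_\pi$ is carried into $\cO$ by the phase flow, so $N_\pi$ is an analytic symplectic submanifold at all of its points.

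A point of $N_\pi^\circ$ is a collection of triples $(P_\mu,R_\mu,\psi_\mu)$, one for each block. Let $T_\mu$ be the operator of the $\mu$th block, $F_\mu$ its polynomial (\ref{F}), and
$$
\Pi_\mu=\det(s-T_\mu),\qquad \widehat\Pi_\mu=\prod_{\nu\ne\mu}\Pi_\nu .
$$
The equation $F=1$ becomes $\sum F_\mu\widehat\Pi_\mu=1$. It implies
\begin{equation}\label{cong}
F_\mu\widehat\Pi_\mu\equiv1\pmod{\Pi_\mu},\qquad \mu=1,\dots,l .
\end{equation}
Conversely, (\ref{cong}) forces the $\Pi_\mu$ to be pairwise coprime, and then gives $\sum F_\mu\widehat\Pi_\mu=1$ because the degree of this sum is less than $2q$.

Each group of fields defines a smaller Kowalevski top in $\R^{q_\mu+1}$, whose motions correspond to $F_\mu=1$. Let $f$ be a real polynomial with constant coefficients. The change $\psi_\mu\mapsto f(T_\mu)\psi_\mu$ preserves (\ref{lin}). It replaces $F_\mu$ by $f^2F_\mu$ modulo $\Pi_\mu$, since $(f^2(T_\mu)-f^2(s))(s-T_\mu)^{-1}$ is a polynomial in $s$. Thus we pass from $F_\mu=1$ to (\ref{cong}) by choosing $f_\mu$ with
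\begin{equation}\label{f}
f_\mu^2\,\widehat\Pi_\mu\equiv1\pmod{\Pi_\mu}.
\end{equation}
This step is reversible, as $f_\mu(T_\mu)$ is then invertible. The ring $\R[s]/(\Pi_\mu)$ is a product of rings of truncated power series over $\R$ or $\mathbf C$. So an invertible element of it is a square exactly when it is positive at all real roots of $\Pi_\mu$. We come to the following result.

\result{2}{For each partition $\pi$, the $q^2-\sum q_\mu^2$ relations $(\ref{rel})$ define an invariant analytic symplectic manifold $N_\pi$ of dimension $\sum q_\mu(q_\mu+1)$.

Take motions of the $l$ smaller tops which meet their own sets $\cO$, and let $(P_\mu,R_\mu,\psi_\mu)$ be their images under $(\ref{SPR})$, $(\ref{psi})$. Suppose that their integrals $\Pi_\mu$ are pairwise coprime and that each $\widehat\Pi_\mu$ is positive at the real roots of $\Pi_\mu$. Then $(\ref{f})$ has real solutions, and formulas $(\ref{inv})$ with
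$$
P=\diag(P_1,\dots,P_l),\quad R=\diag(R_1,\dots,R_l),\quad
\psi=f_1(T_1)\psi_1\oplus\dots\oplus f_l(T_l)\psi_l
$$
give a motion of the top in $N_\pi$. Every motion in $N_\pi$ whose polynomials $\Pi_\mu$ satisfy this sign condition is obtained in this way.}

The formulas are rational in the phase variables of the smaller tops. At the isolated instants where they are undefined the singularities are removable, because on some time interval the formulas coincide with a motion analytic for all $t$.

\head{5.\,Solution in elliptic functions.} Now let each group consist of one field, and write $N$ for $N_\pi$. There are $q(q-1)$ relations (\ref{rel}), and $P_j,R_j$ are scalars. In this case we describe all motions, including those which violate the sign condition of Theorem~2. We have
$$
T_j=\begin{pmatrix}P_j&-P_jR_j\\ R_j&4a_j^2/P_j-R_j^2\end{pmatrix},\qquad
\Pi_j=s^2-4h_js+4a_j^2,\qquad h_j=\frac{a_j^2}{P_j}+\frac{P_j-R_j^2}{4}.
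$$
The $h_j$ are first integrals, and so they extend analytically along trajectories to all of $N$. They are the eigenvalues of the matrix (\ref{Kmat}), and $H=\sum h_j$. By (\ref{form}) they are in involution. They are also independent everywhere. Indeed, each depends on its own pair of coordinates, and $dh_j=0$ only if $R_j=0$, $P_j=2a_j$. Then $T_j$ is a scalar matrix, which is impossible because the vectors $T^r\psi$ span $\R^{2q}$.

The resultant of $\Pi_i$ and $\Pi_j$ is $16\rho_{ij}$, where
$$
\rho_{ij}=(a_i^2-a_j^2)^2+4(h_i-h_j)(h_ia_j^2-h_ja_i^2).
$$
Let us show that on $N$
\begin{equation}\label{ineq}
h_j>-a_j,\qquad \prod_{i\ne j}\rho_{ij}>0\qquad(j=1,\dots,q).
\end{equation}
On $\cO$ the vector $\eta(s)$ never vanishes, so (\ref{Pi}) gives $\Pi(s)>0$ for $s<0$. If $h_j\le-a_j$, then $\Pi_j$ has a negative root. This proves the first inequality.

The second one says that $\widehat\Pi_j(s_+)\widehat\Pi_j(s_-)>0$, where $s_\pm$ are the roots of $\Pi_j$. By (\ref{cong}) this product is not zero, so it is positive if the roots are equal or complex conjugate. Suppose they are real and distinct. Then $\psi_j=\psi_++\psi_-$ with $g$-orthogonal eigenvectors $\psi_\pm$ of $T_j$, and taking residues in (\ref{F}) gives
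$$
g(\psi_\pm,\psi_\pm)=\frac{1}{\widehat\Pi_j(s_\pm)\,\Pi_j'(s_\pm)} .
$$
These two numbers have opposite signs, because $g$ is indefinite on each block. The numbers $\Pi_j'(s_\pm)$ also have opposite signs, and (\ref{ineq}) follows.

Conversely, fix constants $h_j$ satisfying (\ref{ineq}). The real roots of $\Pi_j$ are positive, and $\widehat\Pi_j$ has one sign at them. Call the index $j$ {\it twisted} if $\Pi_j$ has real roots and this sign is negative, and {\it ordinary} otherwise. Then there are real polynomials $f_j$ with
\begin{equation}\label{fj}
f_j^2\,\widehat\Pi_j\equiv1\ \ (j\mbox{ ordinary}),\qquad
-s f_j^2\,\widehat\Pi_j\equiv1\ \ (j\mbox{ twisted})\pmod{\Pi_j}.
\end{equation}
For twisted indices we use the following invertible transformation of one block (the index is omitted):
\begin{equation}\label{star}
P^*=\frac{4a^2}{P},\qquad R^*=-R,\qquad u^*=2av,\qquad v^*=\frac{Pp}{2a}.
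\end{equation}
It preserves $h$ and (\ref{Toda}). Writing $T\psi=(\tilde u,\tilde v)$, we find
$$
p^*=\frac{P\tilde v}{2a}=2\dot v^*,\qquad P^*v^*=2ap=2\dot u^*,\qquad
T^*\psi^*=\Bigl(2a\tilde v,\ \frac{P(\tilde u-R\tilde v)}{2a}\Bigr)=(T\psi)^*,
$$
and $g^*(\psi^*,\psi^*)=Pp^2-4a^2v^2=-g(T\psi,\psi)$. So (\ref{star}) also preserves (\ref{lin}), and it replaces $F$ by $-sF$ modulo $\det(s-T)$.

By Theorem~1, the part of our integral level lying in $\cO$ is the product of the sets $C_j$ of triples $(P_j,R_j,\psi_j)$ which have the given $h_j$ and satisfy (\ref{cong}). Let $\Gamma_j$ be the energy level $h_j$ of the pendulum (\ref{pend}) with $a=a_j$; if $h_j=a_j$, remove the equilibrium from it. This set is not empty. For $q=1$ we have $(\xi,\zeta,\eta)=(2Z,-s-2X,2W)$. So Theorem~1 identifies the triples having the given $h_j$ and $F_j=1$ with the set $\Gamma_j^\circ=\Gamma_j\cap\{\dot\theta\sin\theta\ne0\}$. Explicitly, $P=(a\sin\theta/\dot\theta)^2$ and
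$$
R=\frac{a\sin\theta}{\dot\theta}+2\dot\theta\cot\theta,\quad
\psi=\Bigl(\frac1{2\dot\theta},\,\frac1{2a\sin\theta}\Bigr),\quad
T\psi=\Bigl(-\frac{a\cos\theta}{\dot\theta},\,\frac{2h+a\cos\theta}{a\sin\theta}\Bigr).
$$
Apply $f_j(T_j)$, and then (\ref{star}) if $j$ is twisted. By (\ref{fj}) we get a diffeomorphism of $\Gamma_j^\circ$ onto $C_j$ which takes solutions to solutions.

To write out the motion, define the constants $b_{jr},c_{jr}$ by $s^rf_j\equiv b_{jr}+c_{jr}s\pmod{\Pi_j}$. For pendulum motions $\theta_j(t)$ on $\Gamma_j$ put
\begin{equation}\label{uv}
u_{jr}=\frac{b_{jr}-2c_{jr}a_j\cos\theta_j}{2\dot\theta_j},\qquad
v_{jr}=\frac{b_{jr}+2c_{jr}(2h_j+a_j\cos\theta_j)}{2a_j\sin\theta_j}.
\end{equation}
Number the columns of $U$ and $V$ by $r=0,\dots,q-1$. Then
\begin{equation}\label{UV}
\begin{array}{llll}
U_{jr}=u_{jr},& V_{jr}=v_{jr},&
R_j=\phantom{-}\dfrac{a_j\sin\theta_j}{\dot\theta_j}+2\dot\theta_j\cot\theta_j&(j\mbox{ ordinary}),\\[4mm]
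U_{jr}=2a_jv_{jr},& V_{jr}=\dfrac{u_{j,r+1}}{2a_j},&
R_j=-\dfrac{a_j\sin\theta_j}{\dot\theta_j}-2\dot\theta_j\cot\theta_j&(j\mbox{ twisted}).
\end{array}
\end{equation}
Formulas (\ref{inv}) now express all phase variables rationally through $\dot\theta_j$, $\cos\theta_j$, $\sin\theta_j$. These are elliptic functions of time, which become elementary if $h_j=a_j$.

Denote by $\Psi$ the resulting diffeomorphism of $\prod\Gamma_j^\circ$ onto the part of the level in $\cO$. Let $\sigma^t$ be the flow of the $q$ pendulums and $\tau^t$ that of the top. The identity $\Psi\sigma^t=\tau^t\Psi$ holds at each point for small $t$, and by analyticity whenever both sides are defined. Each trajectory in $\prod\Gamma_j$ lies outside $\prod\Gamma_j^\circ$ only at isolated instants. So $\tau^{-t}\Psi\sigma^t$ does not depend on $t$ and extends $\Psi$ to an analytic local diffeomorphism on all of $\prod\Gamma_j$. The extension is onto the level, by the definition of $N$. It is one-to-one, because any two points can be moved into $\prod\Gamma_j^\circ$ by the same $\sigma^t$. This proves our main result.

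\result{3}{For any $q\ge2$ and any $a_1,\dots,a_q>0$, the $q(q-1)$ relations $P_{ij}=\dot P_{ij}=0$ $(i<j)$ define an invariant symplectic manifold $N$ of dimension $2q$, with everywhere independent integrals $h_1,\dots,h_q$ in involution. Their range is exactly the set $(\ref{ineq})$. On each level, formulas $(\ref{inv})$, $(\ref{uv})$, $(\ref{UV})$ give all motions and extend to an analytic conjugacy with the flow of $q$ uncoupled pendulums on $\Gamma_1\times\dots\times\Gamma_q$. If $h_j\ne a_j$ for all $j$, the level consists of $2^e$ tori of dimension $q$, where $e$ is the number of indices with $h_j>a_j$.}

The set (\ref{ineq}) is open. It contains every point of the box $|h_j|<a_j$ at which the pairs $(a_j,h_j)$ are distinct, since then the $\Pi_j$ are distinct irreducible quadratics. So $N$ is never empty. The frequencies on the tori are those of the pendulums. The $j$th of them is a nonconstant analytic function of $h_j$ alone, on either side of $a_j$. Hence for almost all constants the trajectories are dense in the tori.

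\head{6.\,The three-dimensional analogue.} Let $q=2$ and $a_1\ne a_2$. Computing the Pfaffians, we get
$$
Y=2\begin{pmatrix}M_\beta&\omega_2\\ -M_\alpha&-\omega_1\end{pmatrix},\qquad
\begin{array}{l}
M_\alpha=2\omega_1\alpha_1+2\omega_2\alpha_2+\omega_3\alpha_3,\\
M_\beta=2\omega_1\beta_1+2\omega_2\beta_2+\omega_3\beta_3 .
\end{array}
$$
Let us show that {\it on $\cO\cap\{x\ne0\}$ the relations $P_{12}=\dot P_{12}=0$ are equivalent to Kharlamov's relations $(\ref{Kh})$.}

Identify $\R^2$ with $\mathbf C$. In the variables (\ref{cvar}), $Xv=\frac12(yv+x\bar v)$, $\Omega v=-i\omega_3v$, $W^T=-iw$, $Z^T=z$. The matrices with orthogonal columns are those of the form $Sv=e^{i\chi}(\kappa v+\lambda\bar v)$ with real $\chi,\kappa,\lambda$, and $\det S=\kappa^2-\lambda^2$. Put $(x_*,y_*,w_*)=e^{-i\chi}(x,y,w)$ and suppose that $x_*$ is real and nonzero. Then Eqs.~(\ref{S}) read
\begin{equation}\label{S2}
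\omega_3=2\kappa\sin\chi,\qquad z=-i\kappa w_*+i\lambda\bar w_*,\qquad
\kappa\bigl[\im y_*+(\kappa^2-\lambda^2)\sin\chi\bigr]=0 .
\end{equation}
Given the middle equation, relations (\ref{Kh}) take the form
\begin{equation}\label{Kh2}
x_*\omega_3=2\kappa\im w_*^2,\qquad \im w_*^2=x_*\sin\chi ,
\end{equation}
and the imaginary part of the geometrical integral $z^2+x\bar y=a_1^2-a_2^2$ becomes
\begin{equation}\label{g2}
(\kappa^2-\lambda^2)\im w_*^2+x_*\im y_*=0 .
\end{equation}

At a point of $N\cap\cO$ the columns of $S$ are orthogonal and $R$ is diagonal, that is, $Rv=R_+v+R_-\bar v$ with real $R_\pm$. From $2X=SR-S^2$ we find that $x_*=\kappa R_-+\lambda R_+-2\kappa\lambda\cos\chi$ is real. If $\kappa\ne0$, then (\ref{S2}), (\ref{g2}) and $\det S\ne0$ give (\ref{Kh2}). If $\kappa=0$, then $P_1=P_2$. Such points are nowhere dense in $N\cap\cO$, so (\ref{Kh}) holds at them by continuity.

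Conversely, let a point of $\cO$ with $x\ne0$ satisfy (\ref{Kh}), and put $\chi=\arg x$. Suppose first that $\im x\ne0$. Then $\im w_*^2=x_*\sin\chi\ne0$, so the middle equation of (\ref{S2}) determines real $\kappa,\lambda$. The other two equations follow from (\ref{Kh2}) and (\ref{g2}). Since the solution of (\ref{S}) is unique, $P_{12}=0$. Relations (\ref{Kh}) are invariant, so this holds on a time interval and the trajectory lies in $N$.

It remains to exclude the case where $\im x$ vanishes identically along the trajectory. Since $\dot x=i(zw-x\omega_3)$, the first relation of (\ref{Kh}) means $\dot\chi=-\frac12\omega_3$. So in this case $\omega_3\equiv0$, and then $\alpha_2=\beta_1=0$. The second relation gives $\omega_1\omega_2=0$. Hence $\det Y=8\omega_1\omega_2(\alpha_1-\beta_2)=0$, which is impossible on $\cO$. The equivalence is proved.

For $q=2$ the discriminant of the matrix on the left of (\ref{Kmat}) is the integral $K$. So the energies of the two pendulums are $\frac12(H\pm\sqrt K)$. If one puts
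$$
m=\frac{h_2-h_1}{a_1^2-a_2^2},\qquad
\ell^2=\frac{\rho_{12}}{(a_1^2-a_2^2)^2}=1+4h_jm+4a_j^2m^2\quad(j=1,2),
$$
the lines $h_j=\pm a_j$ turn into the bifurcation lines $|\ell|=|1\pm2a_jm|$ found in \cite{KS}. As shown in \cite{Kh02}, when the second field vanishes, (\ref{Kh}) defines the especially remarkable motions of the 2nd and 3rd Appelrot classes. Theorem~3 thus carries these classes over to any number of fields.

\head{7.\,Remarks.} The construction also gives motions of the tops of \cite{RS,BRS} in $\R^{q+d}$ with $d>1$. On the zero level of the $so(d)$-component of the momentum their equations are again (\ref{main}), (\ref{geom}), with $d\times q$ matrices $W,Z$. Take a solution of (\ref{Toda}) and a $q$-dimensional space $\Lambda$ of solutions of (\ref{lin}) on which $g=0$ and $g(T\psi,\psi)=|\gamma(\psi)|^2$ for some linear map $\gamma:\Lambda\to\R^d$. Define $S,W$ by $u=Sv$, $2Wu=\gamma(\psi)$ on $\Lambda$, and $\Omega,X,Z$ as in (\ref{inv}). Then (\ref{S}) and (\ref{geom}) follow as before. Differentiating the two defining equalities gives (\ref{Sdot}) and $2\dot W=-WS^T$, whence the equations for $\Omega,W,Z$. The equation for $X$ follows from (\ref{Rdot}). With $P,R$ taken from Section~5, all these motions are again expressed in elliptic functions.

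Several ideas used here come from earlier work. Eq.~(\ref{Toda}) is of non-Abelian Toda, or matrix sinh-Gordon, type; see \cite{BMRL,AK}. The passage from an odd orthogonal Lax matrix to a symplectic one through its Pfaffian kernel, and the return by a choice of square roots, were described for Higgs bundles by Hitchin \cite{Hit}; for real forms see \cite{BS}. Sections 2 and 3 are an explicit mechanical counterpart of that passage. The role of factorized spectral polynomials is familiar from endoscopy \cite{Ngo}, and subspaces of the kind given by (\ref{mom}) from the theory of pencils of quadrics \cite{Reid}. The proofs above do not depend on these works.

We have not treated the gyrostatic terms of \cite{Kh09,Kh14,Ry}, nor the trajectories lying entirely outside $\cO$. For $q=2$ the latter include the motions on the boundary of the region (\ref{ineq}), which are studied in \cite{KS}.

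\end{document}
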